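# Asymptotic analysis and topological derivative for 3D magnetic hysteresis and elastoplasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the topological derivative exists for materials with memory and a yield threshold: energy-based vector hysteresis in 3D magnetostatics, and von Mises plasticity with kinematic hardening. The inclusion may be a hole, and the material law is not smoothed. We cover finitely many rate-independent load steps and viscous evolution in continuous time. For uniaxial magnets in a uniform applied field we also cover rate-independent evolution in continuous time.

The essential hypothesis is that the history at the nucleation point does not stop or linger at the onset of yielding. No such condition is imposed elsewhere, so an adjoint state need not exist. A nonlinear dipole problem takes its place. The hypothesis cannot be dropped: at the onset of yielding the topological derivative can be infinite, and an inclusion of size $\varepsilon$ can have an effect of exact order $\varepsilon^\gamma$ with $\gamma<3$.

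## 1 Introduction

This paper determines the topological derivative of
$$J=\int_D \mathcal G(x,E)\,dx,\qquad E=E_s+e(u),\tag{1.1}$$
where $u\in V$ solves
$$\int_D \mathcal A(x,E)\cdot e(v)\,dx=\int_{\partial D}f\cdot v\,dS\quad\text{for all }v\in V,\tag{1.2}$$
and the law $\mathcal A$ has memory and is not differentiable.

Here $D\subset\mathbf R^3$ is a bounded Lipschitz domain and $E_s,f$ are square integrable. A value of $u$ is an entire time history. The histories form a separable Hilbert space $\mathbb H$, such as $\mathbf R^N$ or $L_2(0,T)$. We treat two cases together:

- **(M)** $u:D\to\mathbb H$ is a magnetic scalar potential, $e(u)=\nabla u$ and $\mathbb Y=\mathbb H^3$.
- **(E)** $u:D\to\mathbb H^3$ is a displacement, $e(u)=\frac12(\nabla u+\nabla u^\top)$ and $\mathbb Y=\mathbb H^{3\times3}_{\rm sym}$.

The space $V$ consists of the $H^1$ functions vanishing on a nonempty relatively open set $\Gamma\subset\partial D$. In case (M) it may also be $H^1$ modulo constants, with $f$ of mean zero. Thus $\|\nabla v\|_{L_2}\le C\|e(v)\|_{L_2}$ on $V$.

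**Assumption A.** The maps $\mathcal A:D\times\mathbb Y\to\mathbb Y$ and $\mathcal G:D\times\mathbb Y\to\mathbf R$ are measurable in $x$, with $\mathcal A(\cdot,0)\in L_2$ and $\mathcal G(\cdot,0)\in L_1$. There are $c_1,c_2>0$ and $c_3\in L_2(D)$ such that $a=\mathcal A(x,\cdot)$ and $g=\mathcal G(x,\cdot)$ satisfy, for all $x,y,y'$:

- (i) $(a(y)-a(y'))\cdot(y-y')\ge c_1|y-y'|^2$;
- (ii) $|a(y)-a(y')|\le c_2|y-y'|$;
- (iii) $|g(y)-g(y')|\le c_2(c_3(x)+|y|+|y'|)\,|y-y'|$;
- (iv) $a$ and $g$ have one-sided directional derivatives everywhere.

By Zarantonello's theorem [24, Thm. 25.B], (1.2) has a unique solution $u_0$. Its field is $E_0$ and its cost is $J_0$.

Suppose that $(\mathcal A,\mathcal G)$ equals an $x$-independent pair $(a_2,g_2)$ near a point $z\in D$. Let $\omega$ be open with $0\in\omega\Subset B_1(0)$. In $\omega_\varepsilon=z+\varepsilon\omega$ we replace $(a_2,g_2)$ by another $x$-independent pair $(a_1,g_1)$ satisfying Assumption A. We also allow a *hole*: then $(a_1,g_1)=(0,0)$, $\omega$ is Lipschitz and $B_1(0)\setminus\overline\omega$ is connected. Denote the perturbed quantities by $\mathcal A_\varepsilon,\mathcal G_\varepsilon,u_\varepsilon,E_\varepsilon,J_\varepsilon$. The topological derivative is
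$$dJ(z)=\lim_{\varepsilon\searrow0}\frac{J_\varepsilon-J_0}{|\omega_\varepsilon|}.$$

For linear problems this notion goes back to [21]; see [23] for measurable coefficients. Quasi-linear problems were treated in [2, 3, 13], and 3D magnetostatics by Gangl and Sturm [14]. These works concern differentiable laws without memory. The proof in [14] uses a Lipschitz derivative of the law and an adjoint state whose curl is bounded on all of $D$. For a variational inequality with the nonlinearity on a crack, see [18].

The nucleation of holes in plasticity is among the open problems raised by Novotny, Sokołowski and Żochowski [20]. Topology optimisation in plasticity has been analysed with phase fields [1], and the static problem is directionally differentiable with respect to the load [10]. We know of no earlier proof of a topological derivative for a history-dependent law with a yield threshold.

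Two obstacles arise. First, the linearisation error is not quadratic in the state variation, so the energy estimate does not control it. Second, the linearised law is nonlinear wherever the material is at the onset of yielding, and this set can have positive measure. We overcome both with a sharp decay estimate, obtained by duality with secant coefficients.

Section 2 contains the linear estimates. Section 3 gives the inner and outer asymptotics of the state, and Section 4 the topological derivative. Section 5 applies these results to hysteresis and plasticity, including the hysteresis loss as cost. Section 6 shows that the order $\varepsilon^3$ fails at the onset of yielding. We do not settle the general rate-independent vector model in continuous time.

### Notation and definitions

We take $z=0$, write $B_r=B_r(0)$, and fix $\delta\in(0,1]$ such that $(\mathcal A,\mathcal G)=(a_2,g_2)$ on $B_\delta\Subset D$. The mean over $B_r$ is $\langle\cdot\rangle_r$, the norm of $L_2(O)$ is $\|\cdot\|_O$, and $t_\pm=\max(\pm t,0)$. Constants $c,C$ never depend on $\varepsilon$.

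The Beppo-Levi space $\dot{BL}$ consists of the $H^1_{\rm loc}(\mathbf R^3)$ functions with gradient in $L_2$, modulo constants. Test functions are dense in it, and $\|\nabla v\|\le\sqrt2\|e(v)\|$ there. The Sobolev, Poincaré and Korn inequalities hold for Hilbert-valued functions.

We set $(\mathcal A_\omega,\mathcal G_\omega)=(a_1,g_1)$ in $\omega$ and $(a_2,g_2)$ outside. The directional derivatives at $E_0(x)$ in direction $y$ are $\mathcal A'(x;y)$ and $\mathcal G'(x;y)$.

**Remark 1.1 (holes).** Call a function *filled* if it minimises $\|e(\cdot)\|_{\omega_\varepsilon}$ for its values outside $\omega_\varepsilon$. Filling is a bounded linear projection that commutes with scaling. Korn's inequality modulo rigid motions and Sobolev extension give $\|e(v)\|_{\omega_\varepsilon}\le C\|e(v)\|_{B_\varepsilon\setminus\omega_\varepsilon}$ for filled $v$. Hence the perturbed operator is strongly monotone on filled functions, uniformly in $\varepsilon$.

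For a hole we always take $u_\varepsilon-u_0$, and the function $K$ below, to be filled. Their equations hold for all test functions, because filling a test function does not change them.

## 2 Regularity estimates for linear systems

Fix $L\in\mathcal L(\mathbb Y)$ with $\|L\|\le c_2$ and $Ly\cdot y\ge c_1|y|^2$. We call $S\in\mathcal L(\mathbb Y)$ *elliptic* if $\|S\|\le3c_2$ and $Sy\cdot y\ge\frac{c_1}2|y|^2$.

**Lemma 2.1.** Let $w\cdot y\ge c_1|y|^2$ and $|w|\le c_2|y|$. There is an elliptic $S$, depending measurably on $(y,w)$ and equal to $L$ for $y=0$, such that
$$Sy=w,\qquad \|S-L\|\,|y|\le C|w-Ly|.$$

*Proof.* We may assume $|y|=1$. If $|w-Ly|\le c_1/2$, take $S=L+(w-Ly)\otimes y$. Otherwise write $w=ty+w'$ with $w'\perp y$, so that $t\ge c_1$, and take $S=tI+w'\otimes y-y\otimes w'$. ∎

Part (iii) of the next lemma is Campanato's iteration, stopped at scale $\varepsilon$ as in homogenisation [5].

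**Lemma 2.2.** Let $\varrho\le1$, let $S$ be a measurable field of elliptic operators, and let $p\in H^1(B_\varrho)$ satisfy $\int Se(v)\cdot e(p)\,dx=0$ for all $v\in H_0^1(B_\varrho)$.

- (i) There is $q>2$, depending only on $c_1,c_2$, with $\langle|\nabla p|^q\rangle_{r/2}^{1/q}\le C\langle|\nabla p|^2\rangle_r^{1/2}$ for $r\le\varrho$.
- (ii) If $S$ is constant, then $|\nabla p|+\varrho|\nabla^2p|\le C\langle|\nabla p|^2\rangle_\varrho^{1/2}$ on $B_{\varrho/2}$.
- (iii) Suppose that $\langle\|S-L\|\rangle_r\le C_0(r^\sigma+(\varepsilon/r)^\sigma)$ for $\varepsilon\le r\le\varrho$ and some $\sigma>0$. Then, with $C=C(c_1,c_2,C_0,\sigma)$,
$$\langle|\nabla p|^2\rangle_r\le C\langle|\nabla p|^2\rangle_\varrho\qquad(\varepsilon\le r\le\varrho).$$

*Proof.* Testing with a squared cut-off times $p-\text{const}$ and using Korn's inequality gives Caccioppoli's inequality. Then (i) follows from the Sobolev–Poincaré inequality and Gehring's lemma, applied to the scalar function $|\nabla p|$. Assertion (ii) follows by difference quotients and Sobolev embedding. These arguments [15, Ch. III and V] do not depend on $\dim\mathbb H$.

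For (iii), define $s$ by $1/s=1/2-1/q$ and put
$$N(r)=\langle|\nabla p|^2\rangle_r^{1/2},\qquad X(r)=\langle|\nabla p-\langle\nabla p\rangle_r|^2\rangle_r^{1/2},\qquad \eta(r)=\langle\|S-L\|\rangle_r^{1/s}.$$
Let $h\in p+H_0^1(B_{r/2})$ solve the system with $L$ in place of $S$. Testing with $p-h$ and using Hölder's inequality and (i) gives
$$\langle|\nabla(p-h)|^2\rangle_{r/2}^{1/2}\le C\eta(r)N(r).$$
Applying (ii) to $h$ minus an affine function, we find for $\lambda\le1/4$
$$X(\lambda r)\le C\lambda X(r)+C\lambda^{-3/2}\eta(r)N(r).$$
Fix $\lambda$ with $C\lambda\le1/2$. Since $|\langle\nabla p\rangle_{\lambda r}-\langle\nabla p\rangle_r|\le\lambda^{-3/2}X(r)$, the quantity $Z(r)=|\langle\nabla p\rangle_r|+2\lambda^{-3/2}X(r)$ satisfies
$$Z(\lambda r)\le(1+C\eta(r))Z(r).$$
It is comparable to $N(r)$. The sum of $\eta(\lambda^k\varrho)$ over all $k\ge0$ with $\lambda^k\varrho\ge\varepsilon$ is bounded by two geometric series. Iteration proves (iii). ∎

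## 3 Asymptotics of the state equation

### 3.1 Main result for the state

We call a map $\phi$ *regular at* $y_0$ if there are a bounded linear map $\partial\phi(y_0)$ and $\beta\in(0,1]$ such that, for $y,y'$ near $y_0$,
$$|\phi(y)-\phi(y')-\partial\phi(y_0)(y-y')|\le C(|y-y_0|+|y'-y_0|)^\beta|y-y'|.$$

**Assumption B.** There are $U_0\in\mathbb Y$ and $\alpha\in(0,1]$ such that

- (i) $\langle|E_0-U_0|^2\rangle_r\le Cr^{2\alpha}$ for $r\le\delta$;
- (ii) $a_2$ and $g_2$ are regular at $U_0$.

We write $L=\partial a_2(U_0)$ and $\ell=\partial g_2(U_0)\in\mathbb Y$, and use a common exponent $\beta$.

**Definition 3.1.** The *inner variation* is $K_\varepsilon(x)=\varepsilon^{-1}(u_\varepsilon-u_0)(\varepsilon x)$. For $m\in\mathbb Y$ and $r\le\delta$, the *regularised dipole* $W^r=W^r[m]\in V$ solves
$$\int_D\mathcal A'(x;e(W^r))\cdot e(v)\,dx=-m\cdot\langle e(v)\rangle_r\quad\text{for all }v\in V.\tag{3.1}$$

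Problem (3.1) is nonlinear in general. It is uniquely solvable because $\mathcal A'$ inherits A(i) and A(ii).

**Main Theorem 1.** Let Assumptions A and B(i) hold.

(i) There is a unique $K\in\dot{BL}$ with
$$\int_{\mathbf R^3}\big(\mathcal A_\omega(x,U_0+e(K))-a_2(U_0)\big)\cdot e(v)\,dx=0\quad\text{for all }v\in\dot{BL},\tag{3.2}$$
and $\|\nabla(K_\varepsilon-K)\|_{\varepsilon^{-1}D}\to0$.

(ii) Let B(ii) hold as well. For each $m\in\mathbb Y$ there is a function $W[m]$ on $D\setminus\{0\}$ such that $\nabla W^r[m]\to\nabla W[m]$ in $L_2(D\setminus B_\rho)$ as $r\to0$, for every $\rho>0$. The integral
$$m_\omega=\int_{\mathbf R^3}\big[\mathcal A_\omega(x,U_0+e(K))-a_2(U_0)-Le(K)\big]dx\tag{3.3}$$
converges absolutely, and for every $\rho>0$
$$\varepsilon^{-3}\nabla(u_\varepsilon-u_0)\to\nabla W[m_\omega]\quad\text{in }L_2(D\setminus B_\rho).$$

Part (i) adapts the rescaling of [13, 14]. Part (ii) is the new step. The limit is a topological state derivative in the sense of [6], up to the factor $|\omega|$.

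### 3.2 Analysis of the perturbed state equation

*Proof of (i).* Zarantonello's theorem gives $K$. For $\varphi\in\dot{BL}$ set $\Sigma_\varphi=\mathcal A_\omega(x,U_0+e(\varphi))-a_2(U_0)$.

Let $\varphi$ have compact support, and let it be filled in the case of a hole. Put $D_\varepsilon=\varepsilon^{-1}D$ and $v=K_\varepsilon-\varphi$. By B(i), $U_\varepsilon(x)=E_0(\varepsilon x)$ tends to $U_0$ in $L_{2,\rm loc}$. Therefore
$$\Sigma_{\varphi,\varepsilon}:=\mathcal A_\varepsilon(\varepsilon x,U_\varepsilon+e(\varphi))-\mathcal A(\varepsilon x,U_\varepsilon),$$
which is supported in a fixed ball, tends to $\Sigma_\varphi$ in $L_2$. The two state equations and monotonicity give
$$c\|\nabla v\|_{D_\varepsilon}^2\le-\int_{D_\varepsilon}\Sigma_{\varphi,\varepsilon}\cdot e(v)\,dx.$$
Extend $v$ to $\mathbf R^3$ with $\|\nabla v\|_{\mathbf R^3}\le C\|\nabla v\|_{D_\varepsilon}$; the constant is scale invariant. By (3.2),
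$$\Big|\int_{D_\varepsilon}\Sigma_K\cdot e(v)\,dx\Big|\le C\|\Sigma_K\|_{\mathbf R^3\setminus D_\varepsilon}\|\nabla v\|_{D_\varepsilon}.$$
Hence $\limsup_{\varepsilon\to0}\|\nabla v\|_{D_\varepsilon}\le C\|\Sigma_\varphi-\Sigma_K\|\le C\|\nabla(\varphi-K)\|$. Let $\varphi\to K$. ∎

From now on B(ii) holds. Put $b_0=\mathcal A'$ and, for $\tau>0$,
$$b_\tau(x,y)=\tau^{-1}\big(\mathcal A(x,E_0(x)+\tau y)-\mathcal A(x,E_0(x))\big).$$
Each $b_\tau$ satisfies A(i) and A(ii). By B(ii) and A(ii), for $x\in B_\delta$ and $\tau\ge0$,
$$|b_\tau(x,y)-b_\tau(x,y')-L(y-y')|\le C\min\{1,|E_0(x)-U_0|+\tau|y|+\tau|y'|\}^\beta\,|y-y'|.\tag{3.4}$$

**Definition 3.2.** Let either $\tau=\varepsilon^3$ for all $\varepsilon$, or $\tau=0$. A family $X_\varepsilon\in V$ is *concentrating* if
$$\int_D\big(b_\tau(x,e(X_\varepsilon))+F_\varepsilon\big)\cdot e(v)\,dx=0\quad\text{for all }v\in V,\tag{3.5}$$
where $F_\varepsilon$ vanishes outside $B_\varepsilon$ and $\|F_\varepsilon\|_D\le C\varepsilon^{-3/2}$. Its *polarisation* is
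$$G_\varepsilon=F_\varepsilon+b_\tau(x,e(X_\varepsilon))-Le(X_\varepsilon).$$
It has *moment* $m$ if $\lim_{t\to\infty}\limsup_{\varepsilon\to0}\big|\int_{B_{t\varepsilon}}G_\varepsilon\,dx-m\big|=0$.

Testing (3.5) with $X_\varepsilon$ gives $\|\nabla X_\varepsilon\|_D\le C\varepsilon^{-3/2}$. The next lemma shows that $X_\varepsilon$ decays like a dipole.

**Lemma 3.3.** There is $\sigma>0$ with the following property. Let $X_\varepsilon$ be concentrating, let $\varepsilon\le r\le\rho\le\delta$, and let $\langle|\psi|^q\rangle_t\le1$ for $\varepsilon\le t\le\rho$. Then
$$\|\nabla X_\varepsilon\|_{D\setminus B_r}\le Cr^{-3/2},\tag{3.6}$$
$$\int_{B_\rho\setminus B_r}|G_\varepsilon||\psi|\,dx\le C\big(\rho^\sigma+(\varepsilon/r)^\sigma\big),\qquad\int_{B_\delta}|G_\varepsilon|\,dx\le C.\tag{3.7}$$
If $\tau=0$, then also
$$\int_{B_\rho}|G_\varepsilon-F_\varepsilon||\psi|\,dx\le C\rho^\sigma.\tag{3.8}$$

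*Proof.* Put $\theta=|E_0-U_0|+\tau|e(X_\varepsilon)|$ and $\Theta=\min\{1,\theta\}^\beta$. By B(i) and the energy bound,
$$\langle\theta^2\rangle_t^{1/2}\le C\big(t^\alpha+(\tau/t^3)^{1/2}\big).$$
Let $1/s=1/2-1/q$ and $\sigma=\alpha\beta/s$. Since $\Theta^s\le\theta^\beta$, Jensen's inequality yields
$$\langle\Theta^s\rangle_t^{1/s}+\langle\theta^2\rangle_t^{1/2}\le C\vartheta(t),\qquad\vartheta(t):=t^\sigma+(\tau^{1/3}/t)^\sigma,\qquad\varepsilon\le t\le\delta.\tag{3.9}$$

Lemma 2.1 and (3.4) give an elliptic field $S$ on $D$ with $Se(X_\varepsilon)=b_\tau(x,e(X_\varepsilon))$, and with $\|S-L\|\le C\Theta$ on $B_\delta$. Let $j$ vanish on $B_r$ and satisfy $\|j\|_D\le1$. Solve
$$p\in V,\qquad\int_DSe(v)\cdot e(p)\,dx=\int_Dj\cdot\nabla v\,dx\quad\text{for all }v\in V.\tag{3.10}$$
This is a nonsmooth counterpart of the averaged adjoint equation of [22]. We have $\|\nabla p\|_D\le C$, and Lemma 2.2(iii) in $B_r$ gives $\|\nabla p\|_{B_\varepsilon}\le C(\varepsilon/r)^{3/2}$. Thus
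$$\int_Dj\cdot\nabla X_\varepsilon\,dx=-\int_{B_\varepsilon}F_\varepsilon\cdot e(p)\,dx\le Cr^{-3/2},$$
which proves (3.6).

On $B_\delta$ we have $|G_\varepsilon-F_\varepsilon|\le C\Theta|\nabla X_\varepsilon|$. For $r<t\le\rho$, Hölder's inequality with exponents $s,2,q$ gives
$$\int_{B_t\setminus B_{\max(t/2,r)}}\Theta|\nabla X_\varepsilon||\psi|\,dx\le Ct^{3/s}\vartheta(t)\,t^{-3/2}\,t^{3/q}=C\vartheta(t).$$
By the energy bound, the integral over $B_\varepsilon$ is likewise at most $C\vartheta(\varepsilon)$. Summing over $t=2^{-k}\rho$ and using $\|F_\varepsilon\|_{L_1}\le C$ proves (3.7) and (3.8). ∎

Next we show that the far field depends only on the moment.

**Lemma 3.4.** If $X_\varepsilon$ is concentrating with moment $m$, then for each $r_0\in(0,\delta]$
$$\lim_{r\to0}\limsup_{\varepsilon\to0}\|\nabla(X_\varepsilon-W^r[m])\|_{D\setminus B_{r_0}}=0.$$

*Proof.* Constants may depend on $r_0$. Let $\rho=\sqrt r$, with $r$ so small that $2r\le\rho\le r_0/2$, and let $\varepsilon<r$. The family $W^r$ is concentrating at scale $r$, with $\tau=0$ and source $m1_{B_r}/|B_r|$. Denote its polarisation by $G^r$. Below, $\tau$ is the parameter of $X_\varepsilon$.

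Put $S=L$ in $B_\rho$. Outside $B_\rho$ choose $S$ by Lemma 2.1 so that
$$Se(X_\varepsilon-W^r)=b_\tau(x,e(X_\varepsilon))-b_\tau(x,e(W^r)).$$
Since $\tau\|\nabla W^r\|_D\le C\varepsilon^{3/2}$, estimate (3.4) shows as before that $S$ satisfies the hypothesis of Lemma 2.2(iii), uniformly in $r$ and $\varepsilon$.

Let $j$ vanish on $B_{r_0}$ with $\|j\|_D\le1$, and let $p$ solve (3.10) for this $S$. Lemma 2.2 gives
$$\langle|\nabla p|^q\rangle_t\le C\quad(\varepsilon\le t\le\rho),\qquad|\nabla p|+\rho|\nabla^2p|\le C\quad\text{on }B_{\rho/2}.\tag{3.11}$$
Subtracting (3.1) from (3.5) and testing with $p$, we obtain
$$\int_Dj\cdot\nabla(X_\varepsilon-W^r)\,dx=\int_{B_\rho}(G^r-G_\varepsilon)\cdot e(p)\,dx+\int_{D\setminus B_\rho}(b_0-b_\tau)(x,e(W^r))\cdot e(p)\,dx.$$
For fixed $r$, dominated convergence gives $(b_0-b_\tau)(x,e(W^r))\to0$ in $L_2$ as $\varepsilon\to0$. So the last integral tends to zero uniformly in $j$.

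By (3.7), (3.8) and (3.11), for fixed $t\ge1$ and small $\varepsilon$,
$$\int_{B_\rho}G_\varepsilon\cdot e(p)\,dx=\Big(\int_{B_{t\varepsilon}}G_\varepsilon\,dx\Big)\cdot e(p)(0)+O\big(t\varepsilon/\rho+\rho^\sigma+t^{-\sigma}\big),$$
$$\int_{B_\rho}G^r\cdot e(p)\,dx=m\cdot e(p)(0)+O\big(r/\rho+\rho^\sigma\big).$$
Take the supremum over $j$, then let $\varepsilon\to0$ and $t\to\infty$. The upper limit in the statement is at most $C(r^{1/2}+r^{\sigma/2})$. ∎

*Proof of Main Theorem 1(ii).* By (3.8), the family $X_\varepsilon=W^\varepsilon[m]$ has moment $m$. Lemma 3.4 shows that its gradients are Cauchy in each $L_2(D\setminus B_{r_0})$. This defines $W[m]$.

Now take $X_\varepsilon=\varepsilon^{-3}(u_\varepsilon-u_0)$. It satisfies (3.5) with
$$\tau=\varepsilon^3,\qquad F_\varepsilon=\varepsilon^{-3}1_{\omega_\varepsilon}\big(a_1(E_\varepsilon)-a_2(E_\varepsilon)\big).$$
Part (i) and B(i) give $\|F_\varepsilon\|_D\le C\varepsilon^{-3/2}$. On every fixed ball, for small $\varepsilon$,
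$$\varepsilon^3G_\varepsilon(\varepsilon x)=\mathcal A_\omega(x,U_\varepsilon+e(K_\varepsilon))-a_2(U_\varepsilon)-Le(K_\varepsilon).$$
By (i), this converges in $L_{1,\rm loc}$ to the integrand of (3.3), which is integrable by (3.7). Hence $X_\varepsilon$ has moment $m_\omega$, and Lemma 3.4 completes the proof. ∎

## 4 The topological derivative

**Main Theorem 2.** Let Assumptions A and B hold.

(a) For every $m\in\mathbb Y$ the limit
$$\Lambda(m)=\lim_{r\to0}\int_D\mathcal G'(x;e(W^r[m]))\,dx$$
exists. The integral
$$R_\omega=\int_{\mathbf R^3}\big[\mathcal G_\omega(x,U_0+e(K))-g_2(U_0)-\ell\cdot e(K)\big]dx$$
converges absolutely. The topological derivative exists and equals
$$dJ(z)=\frac{\Lambda(m_\omega)+R_\omega}{|\omega|}.\tag{4.1}$$

(b) Suppose that $\mathcal A'(x;\cdot)$ and $\mathcal G'(x;\cdot)$ are linear for almost every $x$, and let $p_0\in V$ solve
$$\int_D\mathcal A'(x;e(v))\cdot e(p_0)\,dx=-\int_D\mathcal G'(x;e(v))\,dx\quad\text{for all }v\in V.$$
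Then $\langle e(p_0)\rangle_r$ has a weak limit $P_0$ as $r\to0$, and
$$dJ(z)=\frac{m_\omega\cdot P_0+R_\omega}{|\omega|}.\tag{4.2}$$

*Proof.* Put $d_0(x,y)=\mathcal G'(x;y)-\ell\cdot y$ and, for $\tau>0$,
$$d_\tau(x,y)=\tau^{-1}\big(\mathcal G(x,E_0+\tau y)-\mathcal G(x,E_0)\big)-\ell\cdot y.$$
Let $X_\varepsilon$ be concentrating with moment $m$, so that $\nabla X_\varepsilon\to\nabla W[m]$ away from the origin. We use three facts.

1. By A(iii) and B(ii), $|d_\tau(x,e(X_\varepsilon))|\le C(\Theta+\theta)|\nabla X_\varepsilon|$ on $B_\delta$. Using (3.6) and (3.9), the dyadic summation of Lemma 3.3 gives
$$\int_{B_\rho\setminus B_{t\varepsilon}}|d_\tau(x,e(X_\varepsilon))|\,dx\le C(\rho^\sigma+t^{-\sigma})\qquad(t\ge1).$$
For $\tau=0$, the integral over all of $B_\rho$ is at most $C\rho^\sigma$.

2. By A(iii), A(iv) and dominated convergence, $d_\tau(x,e(X_\varepsilon))\to d_0(x,e(W[m]))$ in $L_1(D\setminus B_\rho)$. By the first fact, the limit is integrable over $D$.

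3. The integral $\int_D\ell\cdot e(X_\varepsilon)\,dx$ depends only on the trace of $X_\varepsilon$ on $\partial D$, modulo constants. It therefore has a limit $I(m)$ depending only on $m$.

For $X_\varepsilon=W^\varepsilon[m]$ these facts show that $\Lambda(m)$ exists and that
$$\Lambda(m)=\int_Dd_0(x,e(W[m]))\,dx+I(m).$$
For $X_\varepsilon=\varepsilon^{-3}(u_\varepsilon-u_0)$ and fixed $t\ge1$ we have the identity
$$\begin{aligned}\frac{J_\varepsilon-J_0}{\varepsilon^3}={}&\int_{B_t}\big[\mathcal G_\omega(x,U_\varepsilon+e(K_\varepsilon))-g_2(U_\varepsilon)-\ell\cdot e(K_\varepsilon)\big]dx\\&+\int_{D\setminus B_{t\varepsilon}}d_{\varepsilon^3}(x,e(X_\varepsilon))\,dx+\int_D\ell\cdot e(X_\varepsilon)\,dx.\end{aligned}$$
The first integrand converges in $L_{1,\rm loc}$ to that of $R_\omega$, which is integrable by the first fact. Split the second integral at $\partial B_\rho$. Letting $\varepsilon\to0$, then $\rho\to0$ and $t\to\infty$, gives (4.1).

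For (b), test the adjoint equation with $W^r[m]$ and (3.1) with $p_0$. This gives
$$\int_D\mathcal G'(x;e(W^r[m]))\,dx=m\cdot\langle e(p_0)\rangle_r.$$
By (a), the right side converges for every $m$. Hence $P_0$ exists and $\Lambda(m)=m\cdot P_0$. ∎

**Remark 4.1.** On a simply connected domain, the curl-curl problem of [14] is equivalent to case (M) with $\mathbb H=\mathbf R$ and the inverse material laws. Its topological derivative therefore exists without the boundedness and continuity hypotheses on the adjoint state made there.

**Example 4.2.** Nucleate a ball of iron in air, so that $a_2(y)=\mu_0y$ and $g_2=0$. Then (3.2) is solved by a uniform interior field $H_i$ and an exterior dipole, where
$$a_1(H_i)+2\mu_0H_i=3\mu_0U_0.$$
Formula (4.2) becomes $dJ(z)=(a_1(H_i)-\mu_0H_i)\cdot P_0+g_1(H_i)$. Apart from the state and the adjoint, this requires only a hysteresis computation at one material point.

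## 5 Application to hysteresis and plasticity

### 5.1 Physical modelling

A *cell* consists of a subspace $Z\ne\{0\}$ of vectors or symmetric matrices, a threshold $\kappa>0$, an initial state $M^0\in Z$, and an energy $\mathcal U\in C^3(Z)$ with $cI\le\nabla^2\mathcal U\le CI$. Let $\Pi$ be the orthogonal projection onto $Z$. The cell maps an input history $h$ to a history $M=\mathcal M[h]$ in one of two ways.

*Rate-independent load steps* ($\mathbb H=\mathbf R^N$). Here
$$M^n=\operatorname*{argmin}_{M\in Z}\big\{\mathcal U(M)-h^n\cdot M+\kappa|M-M^{n-1}|\big\}.\tag{5.1}$$
The trial force is $\xi^n=\Pi h^n-\nabla\mathcal U(M^{n-1})$ and the loss is $\kappa\sum_n|M^n-M^{n-1}|$. The input is *non-marginal* if $|\xi^n|\ne\kappa$ for every $n$. Yielding, unloading and rotation of the field are all allowed.

*Viscous evolution* ($\mathbb H=L_2(0,T)$, $\nu>0$). Here $M(0)=M^0$ and
$$\nu\dot M=\mathsf s(\xi),\qquad\xi=\Pi h-\nabla\mathcal U(M),\qquad\mathsf s(\xi)=(|\xi|-\kappa)_+\frac{\xi}{|\xi|}.\tag{5.2}$$
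The loss is $\int_0^T(\kappa|\dot M|+\nu|\dot M|^2)\,dt$. The input is *non-marginal* if, for some $\beta_0\in(0,1]$,
$$\big|\{t:\ \big||\xi(t)|-\kappa\big|\le r\}\big|\le Cr^{\beta_0}\quad\text{for all }r>0.$$
This holds, for instance, if $|\xi|$ is $C^1$ and meets $\kappa$ only transversally.

The energy-based vector hysteresis model [8, 11, 12] is
$$a(H)=\mu H+\sum_k\mathcal M_k[H],\qquad\mu>0,\tag{5.3}$$
with finitely many cells. Air has no cell, and $\operatorname{curl}E_s$ is the impressed current.

Von Mises plasticity with linear kinematic hardening [16], and its viscoplastic version, are given by
$$a(E)=\mathbb C\big(E-\mathcal M[\mathbb CE]\big),\qquad\mathcal U(M)=\tfrac12\mathbb CM\cdot M+\tfrac{k_0}2|M|^2.\tag{5.4}$$
Here $\mathbb C$ is symmetric and positive definite, $k_0>0$, $Z$ is the space of deviators and $M$ is the plastic strain.

We divide $D$ into finitely many measurable regions filled with materials of one of these two types. The inclusion is another such material or a hole. The cost is any linear combination of the total loss and a tracking term $\int_{\Omega_g}|\mathcal A(x,E)-B_d|^2dx$, with $B_d\in L_2$. Let $O$ be the union of the interiors of the regions, minus $\overline{\Omega_g}$. A point $x$ is *non-marginal* if $E_0(x)$ gives a non-marginal input to each of its cells, and *marginal* otherwise.

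The *uniaxial setting* is the following special case of (5.3). The domain is $D=(-1,1)^3$ and $\Gamma$ consists of its four lateral faces. All materials, including the inclusion, have $\mu=1$. Each cell has $Z=\mathbf R\mathbf e_3$, $M^0=0$ and $\mathcal U(M)=|M|^2/(2\chi)$ for some $\chi>0$. The data $E_s=\bar h\mathbf e_3$ and $f=\bar h\mathbf e_3\cdot n$ describe a uniform applied field $\bar h$. The arrangement of the materials is arbitrary.

**Main Theorem 3.** Let $E_s\in H^1(D;\mathbb Y)$.

(i) For both (5.1) and (5.2), the topological derivative exists at almost every non-marginal $z\in O$ and is given by (4.1).

(ii) For (5.1) and all $E_s$ outside a Gauss null subset of $H^1(D;\mathbb Y)$, almost every point of $D$ is non-marginal, and (4.2) holds at almost every $z\in O$.

(iii) In the uniaxial setting, let $\bar h$ be Lipschitz, with $\bar h(0)=0$, and monotone between times $0=t_0<\dots<t_N=T$. Let the cells obey the time-continuous rate-independent law
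$$H_3-M/\chi\in\kappa\,\partial|\dot M|.\tag{5.5}$$
Then the states at the times $t_n$ and the loss coincide with those of (5.1) for the loads $\bar h(t_n)$. Thus (i) holds for this evolution, with tracking at the times $t_n$.

A set is Gauss null if it is negligible for every nondegenerate Gaussian measure.

### 5.2 Verification of the assumptions

For a single magnetic load step, related properties are proved in [11].

**Lemma 5.1.** For a suitable equivalent inner product on $\mathbb H$, the laws (5.3), (5.4) and the losses satisfy Assumption A. They are regular at non-marginal inputs.

*Proof. Load steps.* Let $T(h,M^-)$ be the minimiser in (5.1). Monotonicity of the subdifferential gives, for the differences between two sets of data,
$$(\delta h-\delta\nabla\mathcal U(M))\cdot(\delta M-\delta M^-)\ge0.\tag{5.6}$$
Hence $T$ is Lipschitz.

If $|\xi|\le\kappa$, then $T=M^-$. If $|\xi|\ge\kappa$, then $T=M^-+\lambda\zeta$ with $\lambda\ge0$ and
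$$\zeta+\nabla\mathcal U(M^-+\lambda\zeta)=\Pi h,\qquad|\zeta|^2=\kappa^2.$$
The Jacobian of this system in $(\zeta,\lambda)$ is invertible. Indeed, with $Q=\nabla^2\mathcal U$, an element of its kernel satisfies $\zeta'=-\lambda'(I+\lambda Q)^{-1}Q\zeta$ and $\zeta\cdot\zeta'=0$, which forces $\lambda'=0$ and $\zeta'=0$.

By the implicit function theorem, $T$ is $C^2$ where $|\xi|\ne\kappa$. Near the other points it is a continuous selection of two $C^2$ maps. Its difference quotients along a ray are then continuous and approach a set of at most two points, so they converge. The chain rule for Lipschitz, directionally differentiable maps gives the claims for $\mathcal M$ and the loss.

*Viscous evolution.* Gronwall's lemma gives $|\delta M(t)|\le C\int_0^t|\delta h|$. The map $\mathsf s$ is Lipschitz and directionally differentiable. By dominated convergence and Gronwall's lemma, $\mathcal M$ and the loss are directionally differentiable too.

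Let $\xi$ belong to a non-marginal input and set $d=\big||\xi|-\kappa\big|$. For perturbations $\eta_1,\eta_2$ and $\eta=|\eta_1|+|\eta_2|$, we have at almost every time
$$|\mathsf s(\xi+\eta_1)-\mathsf s(\xi+\eta_2)-\partial\mathsf s(\xi)(\eta_1-\eta_2)|\le C\min\{1,\eta+\eta/d\}\,|\eta_1-\eta_2|.$$
Let $\|\eta\|\le1$ in $L_2(0,T)$. Splitting at $d=\|\eta\|^{1/2}$ shows that the minimum has $L_2$ norm at most $C\|\eta\|^{\beta_0/4}$. So the left side has $L_1$ norm at most $C\|\eta\|^{\beta_0/4}\|\eta_1-\eta_2\|$.

Since $\mathcal U\in C^3$, Gronwall's lemma now shows that $\mathcal M$ is regular, and hence so is $h\mapsto\xi$. The same remainder bound holds for $|\mathsf s|$, while $|\mathsf s|^2$ has a Lipschitz gradient. Thus the loss is regular.

*Monotonicity.* With the past fixed, the laws are strongly monotone in the present input. This is immediate for (5.2). For (5.1) it follows from (5.6) with $\delta M^-=0$, which in case (5.4) gives
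$$\delta a\cdot\delta E\ge\mathbb C(\delta E-\delta M)\cdot(\delta E-\delta M)+k_0|\delta M|^2.$$
The dependence on the past is Lipschitz. Therefore
$$\delta a(t)\cdot\delta y(t)\ge c|\delta y(t)|^2-C|\delta y(t)|\int_{t'<t}|\delta y(t')|,$$
with a sum in the discrete case. For the weight $\exp(-2\lambda t)$, the operator $\int_{t'<t}$ has norm at most $1/\lambda$. A large $\lambda$ gives A(i). The weight does not change the solutions of (1.2). ∎

*Proof of Main Theorem 3(i).* Let $\eta$ be a cut-off supported in the interior of one region, and let $w=u_0(\cdot+h)-u_0$ for a small vector $h$. Testing the difference of the translated equations with $\eta^2w$ gives
$$\|\eta(E_0(\cdot+h)-E_0)\|_D\le C|h|.$$
Thus $E_0\in H^1_{\rm loc}(O)$. At every common Lebesgue point of $E_0$ and $|\nabla E_0|^2$, Poincaré's inequality on dyadic balls gives B(i) with $\alpha=1$ and $U_0=E_0(z)$. Apply Lemma 5.1 and Main Theorem 2. ∎

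*Proof of Main Theorem 3(ii).* We use generic differentiability of Lipschitz maps, an idea introduced for variational inequalities by Mignot [19]. A Lipschitz map between separable Hilbert spaces is Gâteaux differentiable outside a Gauss null set [7, Thm. 6.42].

Fix a cell and a step $n$. Let $\phi(y)=|M^n-M^{n-1}|$ for the field history $y\in\mathbb Y$. The map $E_s\mapsto\phi(E_0)$ is Lipschitz from $L_2$ to $L_2$. Let $E_s$ be a point of Gâteaux differentiability of its restriction to $H^1$, and let $\mathcal N$ be the set where this cell has $|\xi^n|=\kappa$.

On $\mathcal N$ the function $\phi(E_0)$ takes its minimal value $0$. Its derivative therefore vanishes almost everywhere on $\mathcal N$ in every $H^1$ direction. By density and Lipschitz continuity, the same holds in every $L_2$ direction.

Suppose $|\mathcal N\cap B|>0$ for a ball $B\Subset D$. For each $w\in\mathbb Y$ there is a divergence-free $\tilde w\in C_c^\infty(D;\mathbb Y)$ equal to $w$ on $B$. It is obtained by applying curl, or the Beltrami operator in case (E), to a cut-off polynomial. Define $Y_w\in L_2$ by
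$$\mathcal A'(x;Y_w(x))=\tilde w(x).$$
This is possible because $\mathcal A'(x;\cdot)$ is a bi-Lipschitz bijection.

The field $E_0+tY_w$ solves (1.2) with source $E_s+tY_w$ up to a residual $o(t)$. Hence the exact field is $E_0+tY_w+o(t)$ in $L_2$, and
$$\phi'(E_0(x);Y_w(x))=0\quad\text{for almost every }x\in\mathcal N.$$
Let $w$ run through a countable dense set. Then $\phi'(E_0(x);\cdot)=0$ at almost every $x\in\mathcal N\cap B$. This is impossible: the optimality condition gives $\phi\ge c(|\xi^n|-\kappa)$, and $|\xi^n|$ increases linearly when $h^n$ moves in the direction $\xi^n$.

Thus $|\mathcal N|=0$. There are finitely many cells and steps, so Main Theorem 2(b) applies. ∎

### 5.3 Uniaxial magnets in continuous time

In the uniaxial setting put $\mathcal X=H^2(D)\cap H_0^1(D)$, and write the total magnetisation at a given time as $M\mathbf e_3$. The state is then
$$u=\partial_3\Psi,\qquad H_3=\bar h+\partial_{33}\Psi,\qquad\text{where }\Psi\in\mathcal X,\quad-\Delta\Psi=M.\tag{5.7}$$
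Indeed, for each term of the sine expansion of $\Psi$, the function $u$ vanishes on $\Gamma$. Moreover, $\nabla u+M\mathbf e_3$ is divergence free and has no flux through the top and bottom faces.

**Lemma 5.2.** Let $0\le c\in L_\infty(D)$ and $\mathcal L=-\Delta-c\,\partial_{33}$.

- (i) $\mathcal L:\mathcal X\to L_2(D)$ is an isomorphism. If $\psi\in H^2(D)$, $\mathcal L\psi\ge0$ and $\psi\ge0$ on $\partial D$, then $\psi\ge0$.
- (ii) Let $\Psi\in\mathcal X$ and $v=\eta+\partial_{33}\Psi$ with a constant $\eta\ge0$. If $-\Delta\Psi=cv$, then $v\ge0$.

*Proof.* Sine expansions show that $\int\Delta\psi\,\partial_{33}\Psi$ is symmetric on $\mathcal X$ and that $\int\Delta\psi\,\partial_{33}\psi\ge\|\partial_{33}\psi\|^2$. Hence, on $\mathcal X$,
$$\|\partial_{33}\psi\|\le\|\mathcal L\psi\|,\qquad\|\Delta\psi\|\le(1+\|c\|_\infty)\|\mathcal L\psi\|.$$
The method of continuity gives the isomorphism.

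For the sign assertion, approximate $c$ boundedly almost everywhere, and $\mathcal L\psi$ in $L_2$, by nonnegative smooth functions. The corresponding solutions in $\psi+\mathcal X$ are smooth in $D$ and continuous on $\overline D$. They are nonnegative by the maximum principle and converge weakly in $H^2$ to $\psi$.

For (ii), take $0\le\phi\in L_2$ and $\psi=\mathcal L^{-1}\phi\ge0$. By the symmetry above,
$$\int\phi v=-\eta\int\Delta\psi-\int\Delta\psi\,\partial_{33}\Psi+\int\partial_{33}\psi\,\Delta\Psi=-\eta\int_{\partial D}\partial_n\psi\ge0.\qquad∎$$

*Proof of Main Theorem 3(iii).* For $t\in[t_{n-1},t_n]$, define the state by a single step (5.1) from the state at $t_{n-1}$, with load $\bar h(t)$. This gives a Lipschitz curve in $L_2$.

Suppose $\bar h$ increases on this interval; the other case is symmetric. Each cell is a nondecreasing Lipschitz function of $H_3$. By (5.7), Lemma 5.2(ii) applies to the difference of two states. So $H_3$, and the magnetisation $M$ of each cell, are nondecreasing in time.

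We have $|H_3-M/\chi|\le\kappa$ everywhere. Where $M>M^{n-1}$ we have $H_3-M/\chi=\kappa$, and $\dot M=0$ almost everywhere else. Thus (5.5) holds, and $\int_{t_{n-1}}^{t_n}|\dot M|\,dt=|M^n-M^{n-1}|$.

Finally, solutions in $W^{1,1}(0,T;L_2)$ are unique. For the difference of two of them, (5.5) and (1.2) give
$$\frac d{dt}\Big(\|\delta H\|^2+\sum_k\chi_k^{-1}\|\delta M_k\|^2\Big)\le0.\qquad∎$$

## 6 Anomalous scaling at marginal points

At a marginal point the positive part of the dipole field causes yielding, and this part is not integrable. The next result shows that B(ii) cannot be omitted. Both assertions concern one load step from $M^0=0$.

**Main Theorem 4.**

(i) Consider (5.4) with isotropic $\mathbb C$, and let $J$ be the loss. Suppose the unperturbed body has no plastic strain, B(i) holds, and $|\Pi\mathbb CU_0|=\kappa$. Then, for every hole,
$$\varepsilon^{-3}(J_\varepsilon-J_0)\to+\infty.$$

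(ii) In the uniaxial setting, fill $D$ with a one-cell material and take $\bar h=\kappa$. Let the inclusion be the same material without pinning, $a_1(H)=H+\chi H_3\mathbf e_3$. For small fixed $\rho>0$ let
$$J=\int_{D_\rho}(x_3^2-1)H_3\,dx,\qquad D_\rho=D\cap\{x_1^2+x_2^2>\rho^2\}.$$
There is $\gamma\in(1,3)$, depending only on $\chi$, such that for small $\varepsilon$
$$c\,\varepsilon^\gamma\le J_\varepsilon-J_0\le C\varepsilon^\gamma.$$

A parabolic precedent for (ii) is the anomalous exponent of Barenblatt's equation [17].

*Proof of (i).* Main Theorem 1(i) does not use B(ii). Let $M$ be the plastic strain belonging to $U_0+e(K)$ outside $\omega$. Since $J_0=0$ and the loss is nonnegative,
$$\liminf_{\varepsilon\to0}\varepsilon^{-3}J_\varepsilon\ge\kappa\int_{\mathbf R^3\setminus\omega}|M|\,dx.$$
Suppose this integral is finite. Put $P=M$ outside $\omega$ and $P=U_0+e(K)$ inside, so that $P\in L_1\cap L_2$. The stress is $\Sigma=\mathbb C(U_0+e(K)-P)$. It vanishes in $\omega$, and $P\cdot\Sigma=\kappa|M|+k_0|M|^2$ outside. Testing (3.2) with $K$ gives
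$$\int P\cdot\mathbb CU_0=\int P\cdot\Sigma+\int\mathbb C(e(K)-P)\cdot(e(K)-P)>0,$$
because $e(K)-P=-U_0\ne0$ in $\omega$. Thus $Q:=\int\mathbb CP\,dx\ne0$.

Let $n=\Pi U_0/|\Pi U_0|$ and $\phi=n\cdot e(K)$. The flow rule gives $|M|\ge c\phi_+$, so $\phi_+\in L_1$. Let $\lambda_*,\mu_*$ be the Lamé constants and put $t_*=(\lambda_*+\mu_*)/(\lambda_*+2\mu_*)\in(0,1)$. Fourier transformation of $\operatorname{div}\mathbb C(e(K)-P)=0$ yields
$$\mu_*\hat\phi(k)=\frac{nk\cdot\widehat{\mathbb CP}\,k}{|k|^2}-t_*\frac{(k\cdot nk)(k\cdot\widehat{\mathbb CP}\,k)}{|k|^4}.\tag{6.1}$$
Hence $\hat\phi$ is bounded, and so is $\int\phi\exp(-|x|^2/r^2)\,dx$ as $r\to\infty$. Monotone convergence gives $\phi_-\in L_1$. Therefore $\hat\phi$ is continuous at $0$.

It follows that the right side of (6.1), with $Q$ in place of $\widehat{\mathbb CP}$, is constant. The irreducible polynomial $|k|^2$ then divides $(k\cdot nk)(k\cdot Qk)$. Since $n$ is a nonzero deviator, $Q=aI$ for some $a$. The constant expression is now $a(1-t_*)\,k\cdot nk/|k|^2$, which forces $a=0$. This contradicts $Q\ne0$. ∎

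*Proof of (ii).* The unperturbed state is $H=\kappa\mathbf e_3$, $M=0$. By (5.7), the perturbed state is given by $\Psi\in\mathcal X$ with
$$\Delta\Psi+T(x,\partial_{33}\Psi)=0,\qquad T(x,t)=\begin{cases}\chi(\kappa+t),&x\in\omega_\varepsilon,\\\chi t_+-\chi(t+2\kappa)_-,&x\notin\omega_\varepsilon.\end{cases}\tag{6.2}$$
Since $T$ is Lipschitz and nondecreasing in $t$, Lemma 5.2(i) gives a comparison principle in $H^2(D)$. In particular $\Psi\ge0$. Two integrations by parts give
$$J_\varepsilon-J_0=2\int_{D_\rho}\Psi\,dx.\tag{6.3}$$

*The exponent.* The operator $\mathcal F(X)=\operatorname{tr}X+\chi(X_{33})_+$ is uniformly elliptic and positively 1-homogeneous. For such operators, Armstrong, Sirakov and Smart [4, Thm. 3] provide $\alpha^*>-1$ and a viscosity solution of $\mathcal F(\nabla^2\Phi)=0$ in $\mathbf R^3\setminus\{0\}$ of one of two kinds:

- $\Phi(tx)=t^{-\alpha^*}\Phi(x)$ and $\alpha^*\Phi>0$;
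- $\alpha^*=0$ and $\Phi(tx)=\Phi(x)-\log t$.

Since $\mathcal F$ is convex, $\Phi$ is $C^2$ by the Evans–Krylov theorem [9, Ch. 6].

We claim that $\alpha^*<1$. Otherwise $\Phi>0$, and its spherical mean $c|x|^{-\alpha^*}$ is subharmonic. As $\Delta\Phi=-\chi(\partial_{33}\Phi)_+$, this forces $\partial_{33}\Phi\le0$. On a vertical line missing the origin, $\Phi$ would then be positive and concave and would tend to zero at both ends, which is impossible. Set $\gamma=2+\alpha^*\in(1,3)$.

*Barriers.* Define a positive 1-homogeneous function $N$ by $\Phi=N^{-\alpha^*}/\alpha^*$, or by $\Phi=-\log N$ if $\alpha^*=0$. Euler's identity gives $|\nabla N|\ge c$. Put
$$\Psi_{r,R}(x)=\int_{N(x)}^R\min\{t,\ r^\gamma t^{1-\gamma}\}\,dt.$$
This function is $C^{1,1}$, with Hessian bounded independently of $r$ and $R$. On $\{N>r\}$ it equals $r^\gamma\Phi$ plus a constant, so $\mathcal F(\nabla^2\Psi_{r,R})=0$ there. On $\{0<N<r\}$,
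$$\nabla^2\Psi_{r,R}=N^\gamma\nabla^2\Phi-\gamma\nabla N\otimes\nabla N,\qquad\text{so}\qquad\mathcal F(\nabla^2\Psi_{r,R})\le-c.$$

Choose $r_1=C\varepsilon$ and $R_1$ with $\omega_\varepsilon\subset\{N<r_1\}$ and $\overline D\subset\{N<R_1\}$. Since $T(x,t)\le\chi t_++\chi\kappa1_{\omega_\varepsilon}$, the function $A\Psi_{r_1,R_1}$ is a supersolution of (6.2) for a large constant $A$. It is positive on $\partial D$.

Choose $r_2=c\varepsilon$ and $R_2$ with $\{N\le r_2\}\subset\omega_\varepsilon$ and $\{N\le R_2\}\subset D$. For large $A$ the Hessian of $A^{-1}\Psi_{r_2,R_2}$ is small. This function then solves (6.2) outside $\omega_\varepsilon$, and it is a subsolution inside because of the term $\chi\kappa$. It is negative on $\partial D$.

The constant $A$ is independent of $\varepsilon$, and comparison gives
$$A^{-1}(\Psi_{r_2,R_2})_+\le\Psi\le A\Psi_{r_1,R_1}.$$
On $D_\rho$ we have $\Psi_{r_i,R_i}=r_i^\gamma\int_{N(x)}^{R_i}t^{1-\gamma}dt$ for small $\varepsilon$. If $\rho$ is so small that $D_\rho$ meets $\{N<R_2\}$, then (6.3) yields both bounds. ∎

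By Main Theorem 3(iii) and its proof, assertion (ii) also holds for the time-continuous evolution in which $\bar h$ rises monotonically to $\kappa$.

## Conclusion

For the hysteresis and plasticity models treated here, a condition at the nucleation point alone ensures that the topological derivative exists. A history-dependent exterior problem supplies the dipole moment, and a possibly nonlinear dipole problem transfers it to the cost. For finitely many load steps and almost every source history, a single adjoint state suffices. At marginal points even the order $\varepsilon^3$ can fail.

Our constants depend on the number of load steps or on the viscosity. The time-continuous rate-independent problem outside the uniaxial setting therefore remains open.
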